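\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newenvironment{proof}{\par\noindent{\bf[Proof]}\ }{\ $\blacksquare$\par\medskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{Regular irreducible representations\\
       over finite quotient rings\\
       by averaging over a congruence subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Takase's theorem, which parametrizes regular
irreducible representations of a smooth linear group over a finite quotient
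of the integers of a local field by characters of a centralizer. The method
is to average the operators of an irreducible representation over a
congruence subgroup. It uses no Weil representation, Schur multiplier,
polarization or Sylow subgroup, and it does not presuppose the case of the
general linear group. Three hypotheses of the original theorem, among them
odd residual characteristic, turn out to be unnecessary.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a non-archimedean local field with ring of integers $O$
and maximal ideal $\p=\varpi O$. Its residue field $\F$ has $q$ elements and
characteristic $p$, and $p=2$ is allowed. We write $O_r=O/\p^r$.

We are concerned with the irreducible complex representations of $G(O_r)$,
where $G\subset GL_n$ is a smooth group scheme over $O$ with Lie algebra
$\g$, and $r\geq2$. Put $l=\lceil r/2\rceil$ and $l'=\lfloor r/2\rfloor$, and
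let $K_m$ be the kernel of $G(O_r)\to G(O_m)$. When the trace form on
$\g(\F)$ is non-degenerate, the characters of $K_l$ have the form
$\psi_\beta$ with $\beta\in\g(O)$. By Clifford theory one has to find the
irreducible representations of the stabilizer $G(O_r,\beta)$ of $\psi_\beta$
which contain $\psi_\beta$. Takase \cite[Th.~2.3.1]{Takase2021} parametrized
them by characters of the centralizer of $\beta$, in the case where the
characteristic and minimal polynomials of $\beta$ modulo $\p$ agree.

For even $r$ this is easy, and for $GL_n$ it goes back to Shintani
\cite{Shintani} and Hill \cite{Hill}. For odd $r$ the irreducible
representations of $K_{l'}$ above $\psi_\beta$ are in general not
one-dimensional, and the difficulty is to show that they extend to
$G(O_r,\beta)$. We know of three approaches; see \cite{Stasinski} for the
history in the case of $GL_n$.
\begin{enumerate}
\item Stasinski and Stevens \cite{SS} treat $GL_n$ for every $p$. They
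  compare Heisenberg lifts attached to two parahoric filtrations inside a
  Sylow $p$-subgroup.
\item Takase \cite{Takase2021}, continuing \cite{Takase2016}, computes the
  obstruction by means of Schr\"odinger and Weil representations. He shows
  that it is restricted from $GL_n$, and derives its vanishing there from
  \cite{SS} and the inflation-restriction sequence.
\item Krakovski, Onn and Singla \cite[\S3]{KOS} treat $GL_n$ and unitary
  groups for odd $p$, by the shortest of the three arguments. They build the
  representations of $K_{l'}$ from a truncated logarithm and a polarization,
  and reduce the extension problem to Sylow subgroups. They then use coprime
  extension away from $p$ and an invariant polarization at $p$. Shechter
  \cite{Shechter} obtains the corresponding result for symplectic and
  orthogonal groups, and Monteiro \cite{Monteiro} applies the Sylow reduction
  to another family of orbits of $GL_n$.
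\end{enumerate}

In this paper we go in the opposite direction. We start from an irreducible
representation $\sigma$ of $G(O_r,\beta)$ above $\psi_\beta$ and show that it
stays irreducible on $K_{l'}$. The commutant of $\sigma(K_{l'})$ is spanned
by the averages $T(h)$ of the operators $\sigma(h)$ under conjugation by
$K_{l'}$. A trace computation shows that $T(h)=0$ unless $h$ centralizes,
modulo $\p^l$, some $b\equiv\beta\pmod{\p^{l'}}$ (Proposition
\ref{prop:support}). The centralizer of such a $b$ is commutative, and
together with $K_{l'}$ it generates $G(O_r,\beta)$. Hence every $T(h)$ is a
scalar (Proposition \ref{prop:irreducible}).

This leads to Theorem \ref{th:main}. The representation theory in its proof
consists of Schur's lemma, Frobenius reciprocity, the orthogonality of
characters, and Burnside's theorem that the operators of an irreducible
representation span all endomorphisms of its space. We do not need Takase's
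assumptions that $p$ is odd, that a quadratic truncation of the exponential
takes values in $G$, and that the centralizer of $\beta$ is smooth. The
classical groups are discussed in section \ref{sec:classical}.

Several ingredients are borrowed. The use of a lift $b$ other than $\beta$
appears in the proof of \cite[Th.~3.1]{KOS}. There the lift is fitted to a
representation of $K_{l'}$, whereas here it is fitted to a group element. The
mechanism which makes $T(h)$ vanish is the one behind Gallagher's good
conjugacy classes \cite{Gallagher}. Proposition \ref{prop:lifting} is due to
Hill \cite{Hill} for $GL_n$, and we pass to $G$ by Richardson's device of an
invariant complement \cite{Richardson}. Proposition \ref{prop:character} is
the familiar character formula for a Heisenberg lift, and the twisting in
subsection \ref{subsec:bijection} is a case of Gallagher's theorem
\cite[Cor.~6.17]{Isaacs}. What we need of these is proved below.

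\medskip
{\bf Notations}\quad
We write $\widehat A$ for the character group of a finite abelian group $A$.
If $\psi$ is a character of a subgroup of a finite group $\Gamma$, then
$\Irr(\Gamma\mid\psi)$ is the set of classes of irreducible representations
of $\Gamma$ containing $\psi$. A bar denotes reduction modulo $\p$. For
matrices, $[X,Y]=XY-YX$ and $B(X,Y)=\tr(XY)$. A matrix over $\F$ is called
{\it cyclic} if its characteristic and minimal polynomials agree, or
equivalently if it has a cyclic vector.

\section{Main results}

\subsection{Standing assumptions}\label{subsec:setting}

We fix a closed subgroup scheme $G$ of $GL_n$, smooth over $O$, and call its
Lie algebra scheme $\g$. Smoothness ensures that $G(O)\to G(O_m)$ is onto and
that $\g(O_m)=\g(O)\otimes_OO_m$ for all $m>0$ (see \cite{DG}). We keep the
first two of the three conditions of \cite[2.1]{Takase2021}:
\begin{itemize}
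\item[I)] the restriction of $B$ to $\g(\F)$ is non-degenerate;
\item[II)] for $0<j\leq m$, the map $X\mapsto1+\varpi^mX$ identifies
  $\g(O_j)$ with the kernel of $G(O_{m+j})\to G(O_m)$.
\end{itemize}

Fix $r\geq2$, and let $l$, $l'$ and $K_m$ be as in the introduction. Matrices
are computed in $M_n(O_r)$ unless they carry a bar. By II) with $j=1$, for
$0<m<r$ we have
\begin{equation}\label{eq:layer}
 K_m/K_{m+1}\xrightarrow{\ \sim\ }\g(\F),
 \qquad 1+\varpi^mX\mapsto\overline X.
\end{equation}
By I), the Gram matrix of $B$ on a basis of $\g(O_r)$ is invertible. Hence
$$
 M_n(O_r)=\g(O_r)\oplus\g(O_r)^\perp .
$$
Let $P$ be the projection onto the first summand. For $b\in\g(O_r)$ the map
$X\mapsto[b,X]$ preserves both summands, because $B([b,X],Y)=-B(X,[b,Y])$.
Therefore
\begin{equation}\label{eq:projection}
 P([b,X])=[b,P(X)]\qquad(b\in\g(O_r),\ X\in M_n(O_r)).
\end{equation}

\subsection{Clifford theory}

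Let $\tau$ be an additive character of $F$ which is trivial on $O$ but not on
$\p^{-1}$. Then $\tau_r(x)=\tau(\varpi^{-r}x)$ is a character of $O_r$, and
$\overline\tau(\overline x)=\tau_r(\varpi^{r-1}x)$ is a non-trivial character
of $\F$. Let $\beta\in\g(O)$; its image in $\g(O_r)$ is also written $\beta$.
Since $2l\geq r$, the formula
$$
 \psi_\beta(u)=\tau_r\bigl(B(u-1,\beta)\bigr)\qquad(u\in K_l)
$$
defines a character of $K_l$. By I) and II), its stabilizer in $G(O_r)$ is
$$
 H=G(O_r,\beta)
  =\{h\in G(O_r)\mid h^{-1}\beta h\equiv\beta\bmod\p^{l'}\}.
$$
For $\sigma\in\Irr(H\mid\psi_\beta)$, the $\psi_\beta$-eigenspace of $K_l$ is
non-zero and $H$-stable. So every $u\in K_l$ acts in $\sigma$ as the scalar
$\psi_\beta(u)$.

\subsection{Main theorem}

For $b\in\g(O_r)$ let $C_b$ be the centralizer of $b$ in $G(O_r)$. We put
$$
 C=C_\beta,\qquad K=K_{l'},\qquad D=C\cap K.
$$
Thus $C=G_\beta(O_r)$, where $G_\beta$ is the centralizer scheme of $\beta$.

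\begin{thm}\label{th:main}
Let $\beta\in\g(O)$ be such that $\overline\beta\in M_n(\F)$ is cyclic. Then
$C$ is commutative, $H=CK$, and there is a bijection
$$
 \{\theta\in\widehat C\mid\theta=\psi_\beta\text{ on }C\cap K_l\}
 \longrightarrow\Irr(H\mid\psi_\beta),
 \qquad\theta\mapsto\sigma_{\beta,\theta},
$$
with the following properties.
\begin{enumerate}
\item The restriction of $\sigma_{\beta,\theta}$ to $K$ is irreducible, and
  each $c\in D$ acts as the scalar $\theta(c)$.
\item $\sigma_{\beta,\chi\theta}=\chi\otimes\sigma_{\beta,\theta}$ for every
  character $\chi$ of $C/D=H/K$.
\item For even $r$ we have
  $\sigma_{\beta,\theta}(ck)=\theta(c)\psi_\beta(k)$ $(c\in C,\ k\in K)$.
  For odd $r$ we have
  $\dim\sigma_{\beta,\theta}=q^{(\dim\g(\F)-\dim\g_\beta(\F))/2}$, where
  $\g_\beta(\F)$ is the centralizer of $\overline\beta$ in $\g(\F)$.
\end{enumerate}
\end{thm}

The Clifford correspondence \cite[Th.~6.11]{Isaacs} says that induction maps
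$\Irr(H\mid\psi_\beta)$ bijectively onto $\Irr(G(O_r)\mid\psi_\beta)$. So we
obtain

\begin{cor}\label{cor:main}
For $\beta$ as in Theorem \ref{th:main}, the representations
$\Ind_H^{G(O_r)}\sigma_{\beta,\theta}$ run through
$\Irr(G(O_r)\mid\psi_\beta)$ without repetition.
\end{cor}

These statements contain Theorem 2.3.1 and Corollary 2.3.2 of
\cite{Takase2021}.

\section{Proof of Theorem \ref{th:main}}

In this section $\overline\beta$ is cyclic, and $r$ may be even or odd.

\subsection{Lifting of centralizers}

\begin{prop}\label{prop:lifting}
Let $b\in\g(O_r)$ with $\overline b$ cyclic. Then $C_b$ is commutative, and
for $0<m\leq r$ we have
$$
 \{g\in G(O_r)\mid g^{-1}bg\equiv b\bmod\p^m\}=C_bK_m.
$$
\end{prop}
\begin{proof}
Lift a cyclic vector of $\overline b$ to $v\in O_r^n$. Then
$v,bv,\dots,b^{n-1}v$ is a basis of $O_r^n$. Let $g$ belong to the left side,
and write $gv=f(b)v$ with $f\in O_r[t]$. Then
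$gb^iv\equiv f(b)b^iv\pmod{\p^m}$ for all $i$, so $g\equiv f(b)\pmod{\p^m}$.
The case $m=r$ shows that $C_b$ is commutative.

The right side is clearly contained in the left. We show $g\in C_bK_m$ by
descending induction on $m$, the case $m=r$ being trivial. Let $m<r$. The
matrix $f(b)$ is invertible, so $g=f(b)(1+\varpi^mX)$ with $X\in M_n(O_r)$,
and
$$
 g^{-1}bg-b\equiv\varpi^m[b,X]\pmod{\p^{m+1}}.
$$
The left side lies in $\g(O_r)$. Applying $P$ and using
\eqref{eq:projection}, we may replace $X$ by $P(X)$ in this congruence. By
\eqref{eq:layer} there is a $k\in K_m$ with
$k\equiv1+\varpi^mP(X)\pmod{\p^{m+1}}$, and then
$g^{-1}bg\equiv k^{-1}bk\pmod{\p^{m+1}}$. By induction
$gk^{-1}\in C_bK_{m+1}$, whence $g\in C_bK_m$.
\end{proof}

Call $b\in\g(O_r)$ a {\it lift} if $b\equiv\beta\pmod{\p^{l'}}$. Then
$\overline b=\overline\beta$, and the case $m=l'$ of the proposition gives
\begin{equation}\label{eq:factorization}
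 H=C_bK,\quad\text{with $C_b$ commutative, for every lift $b$.}
\end{equation}
For $b=\beta$ this is the first assertion of the theorem.

\subsection{Averages over $K$}

Let $h\in H$ and $k\in K$, and suppose that $u=hkh^{-1}k^{-1}$ lies in $K_l$.
Then $(u-1)(k-1)=0$, because $l+l'=r$. Hence
$$
 u-1=(u-1)k=h(k-1)h^{-1}-(k-1),
$$
and so
\begin{equation}\label{eq:commutator}
 \psi_\beta(hkh^{-1}k^{-1})
 =\tau_r\bigl(B(k-1,\ h^{-1}\beta h-\beta)\bigr).
\end{equation}

In this subsection and the next, fix $\sigma\in\Irr(H\mid\psi_\beta)$ and put
$$
 T(h)=\frac1{|K|}\sum_{k\in K}\sigma(khk^{-1})\qquad(h\in H).
$$

\begin{prop}\label{prop:support}
If $T(h)\neq0$, then $h^{-1}bh\equiv b\pmod{\p^l}$ for some lift $b$.
\end{prop}
\begin{proof}
For even $r$ take $b=\beta$. Let $r$ be odd, so that $l=l'+1$ and $2l'=r-1$.
Write $h^{-1}\beta h-\beta=\varpi^{l'}Y$. Applying $P$, we may assume
$Y\in\g(O_r)$.

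Let $\overline X\in\g(\F)$ commute with $\overline h$, and choose
$k=1+\varpi^{l'}X\in K$ above it by \eqref{eq:layer}. Then $h$ and $k$
commute modulo $\p^l$, so $u=hkh^{-1}k^{-1}\in K_l$. From
$h=u\cdot khk^{-1}$ we get
$$
 T(h)=\psi_\beta(u)\,T(khk^{-1})=\psi_\beta(u)\,T(h).
$$
Thus $\psi_\beta(u)=1$, which by \eqref{eq:commutator} means
$\overline\tau(B(\overline X,\overline Y))=1$. The same holds for all scalar
multiples of $\overline X$, so $B(\overline X,\overline Y)=0$.

We have shown that $\overline Y$ is orthogonal to the kernel of
$1-\Ad(\overline h)$ on $\g(\F)$. By I), it lies in the image of the adjoint
operator $1-\Ad(\overline h)^{-1}$. So $Y\equiv Z-h^{-1}Zh\pmod\p$ for some
$Z\in\g(O_r)$. The lift $b=\beta+\varpi^{l'}Z$ satisfies
$$
 h^{-1}bh-b=\varpi^{l'}(Y+h^{-1}Zh-Z)\equiv0\pmod{\p^l},
$$
as required.
\end{proof}

\subsection{Restriction to $K$}

\begin{prop}\label{prop:irreducible}
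The restriction $\sigma|_K$ is irreducible.
\end{prop}
\begin{proof}
We first show that every $T(h)$ is a scalar. If $T(h)\neq0$, then
Propositions \ref{prop:support} and \ref{prop:lifting} give a lift $b$ and a
factorization $h=cu$ with $c\in C_b$ and $u\in K_l$. Thus
$T(h)=\psi_\beta(u)T(c)$. The operator $T(c)$ commutes with $\sigma(K)$ by
construction. It also commutes with $\sigma(C_b)$, since $C_b$ normalizes $K$
and centralizes $c$. By \eqref{eq:factorization} and Schur's lemma it is a
scalar.

Now let $A$ be any operator commuting with $\sigma(K)$. By Burnside's theorem
$A=\sum_{h\in H}a_h\sigma(h)$ with $a_h\in\mathbb C$. Averaging under
conjugation by $K$ gives $A=\sum_ha_hT(h)$, which is a scalar.
\end{proof}

\begin{prop}\label{prop:character}
The group $D$ acts in $\sigma$ by a character $\mu_\sigma$, the character of
$\sigma|_K$ vanishes outside $DK_l$, and $(\dim\sigma)^2=(K:DK_l)$. In
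particular $\mu_\sigma$ determines $\sigma|_K$ up to isomorphism.
\end{prop}
\begin{proof}
Let $c\in D$ and $k\in K$. As $K/K_l$ is commutative, $ckc^{-1}k^{-1}$ lies
in $K_l$, and it acts trivially by \eqref{eq:commutator}. So $\sigma(c)$
commutes with $\sigma(K)$ as well as with $\sigma(C)$, and is a scalar.

Let $h\in K$ with $\tr\sigma(h)\neq0$. Then $T(h)$ has non-zero trace, so $h$
commutes modulo $\p^l$ with a lift $b$. It also commutes modulo $\p^l$ with
$b-\beta$, because $\overline h=1$ and $l\leq l'+1$. Hence it commutes with
$\beta$ modulo $\p^l$, and Proposition \ref{prop:lifting} gives
$h\in CK_l\cap K=DK_l$.

The elements of $DK_l$ act by scalars of absolute value one. Since
$\sigma|_K$ is irreducible,
$$
 |K|=\sum_{k\in K}|\tr\sigma(k)|^2=|DK_l|\cdot(\dim\sigma)^2.
$$
So the character of $\sigma|_K$ depends only on $\mu_\sigma$.
\end{proof}

\subsection{Construction of the bijection}\label{subsec:bijection}

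Let $\mu$ be a character of $D$ which agrees with $\psi_\beta$ on
$D\cap K_l=C\cap K_l$, and put
$$
 \Theta_\mu=\{\theta\in\widehat C\mid\theta|_D=\mu\},\qquad
 I_\mu=\{\sigma\in\Irr(H\mid\psi_\beta)\mid\mu_\sigma=\mu\}.
$$
As $\mu$ varies, these sets partition the two sets of Theorem \ref{th:main}.
So it is enough to match $\Theta_\mu$ with $I_\mu$.

Since $C$ is commutative, we can choose $\theta_\mu\in\Theta_\mu$. Each
element of $\Theta_\mu$ is then $\chi\theta_\mu$ for a unique character
$\chi$ of $C/D=H/K$.

Since $K$ centralizes $K_l$, the formula
$\widetilde\mu(cu)=\mu(c)\psi_\beta(u)$ defines a character of $DK_l$. Choose
an irreducible constituent $\sigma_\mu$ of $\Ind_{DK_l}^H\widetilde\mu$. It
lies in $I_\mu$ by Frobenius reciprocity, and so do its twists
$\chi\otimes\sigma_\mu$. Conversely, let $\sigma\in I_\mu$. By Proposition
\ref{prop:character} we may assume $\sigma|_K=\sigma_\mu|_K$. For $h\in H$
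the operator $\sigma(h)\sigma_\mu(h)^{-1}$ commutes with $\sigma_\mu(K)$, so
it is a scalar $\chi(h)$ by Proposition \ref{prop:irreducible}. Then $\chi$
is a character of $H/K$ and $\sigma=\chi\otimes\sigma_\mu$. The character
$\chi$ is unique, because an isomorphism between two twists of $\sigma_\mu$
commutes with $\sigma_\mu(K)$ and is therefore a scalar.

Thus $\chi\theta_\mu\mapsto\chi\otimes\sigma_\mu$ is a bijection of
$\Theta_\mu$ onto $I_\mu$. Explicitly,
\begin{equation}\label{eq:definition}
 \sigma_{\beta,\theta}(ck)=\theta(c)\,\theta_\mu(c)^{-1}\sigma_\mu(ck)
 \qquad(c\in C,\ k\in K,\ \mu=\theta|_D).
\end{equation}
Properties 1 and 2 hold by Proposition \ref{prop:irreducible} and the
construction.

If $r$ is even, then $K=K_l$, so $\dim\sigma_\mu=1$. The choice
$\theta_\mu=\sigma_\mu|_C$ turns \eqref{eq:definition} into the formula of
property 3. If $r$ is odd, Proposition \ref{prop:lifting} with $m=l$ shows
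that $1+\varpi^{l'}X\in K$ lies in $DK_l$ exactly when
$[\overline X,\overline\beta]=0$. By \eqref{eq:layer} we get
$(K:DK_l)=(\g(\F):\g_\beta(\F))$, and Proposition \ref{prop:character} gives
the stated dimension. This completes the proof of Theorem \ref{th:main}.
$\blacksquare$

\begin{rem}\rm
Under Takase's hypotheses, \eqref{eq:definition} gives the same
representations as his construction. For even $r$ this is property 3. For odd
$r$, put $\pi=\sigma_\mu|_K$ and $U(c)=\theta_\mu(c)^{-1}\sigma_\mu(c)$ for
$c\in C$. Then $U$ is a homomorphism, it is trivial on $D$, and
$$
 \pi(c^{-1}kc)=U(c)^{-1}\pi(k)U(c),\qquad
 \sigma_{\beta,\theta}(ck)=\theta(c)\,U(c)\,\pi(k).
$$
So $\pi$ and $U$ are the objects $\pi_\psi$ and $U_\psi$ of
\cite[5.1]{Takase2021} for $\psi=\widetilde\mu$, and the last formula is his
definition. His parametrization depends on a choice of $U_\psi$, as ours
depends on the choice of $(\theta_\mu,\sigma_\mu)$. The triviality of his
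Schur multiplier $[c_U]$ now follows from the existence of $U$.
\end{rem}

\section{Classical groups}\label{sec:classical}

The groups below are well known to be smooth over $O$, so only I) and II)
have to be checked.

\subsection{Linear groups}

Both conditions are clear for $GL_n$. For $SL_n$, condition II) follows from
$$
 \det(1+\varpi^mX)\equiv1+\varpi^m\tr X\pmod{\p^{2m}}\qquad(X\in M_n(O)).
$$
If $p\nmid n$, then $M_n(\F)$ is the orthogonal direct sum of
$\mathfrak{sl}_n(\F)$ and the scalars, which gives I).

\subsection{Symplectic and orthogonal groups}

Let $p$ be odd, let $S\in GL_n(O)$ be alternating or symmetric, and put
$X^*=S\,{}^t\!XS^{-1}$. The equations $gg^*=1$ and $\det g=1$ define $Sp(S)$
or $SO(S)$. Here $\g(\F)$ is the $(-1)$-eigenspace of the involution $*$ on
$M_n(\F)$. Since $*$ preserves $B$, its two eigenspaces are orthogonal, which
gives I). Condition II) follows from the congruence above together with
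$$
 (1+\varpi^mX)(1+\varpi^mX)^*\equiv1+\varpi^m(X+X^*)\pmod{\p^{2m}}.
$$
Collecting the cases, we have

\begin{cor}
Let $G$ be $GL_n$, or $SL_n$ with $p\nmid n$, or $Sp(S)$ or $SO(S)$ with $p$
odd. Then the conclusions of Theorem \ref{th:main} and Corollary
\ref{cor:main} hold for every $r\geq2$ and every $\beta\in\g(O)$ with cyclic
reduction.
\end{cor}

In \cite[\S6]{Takase2021} the smoothness of $G_\beta$ is secured by further
conditions on $\overline\beta$, such as a separable characteristic polynomial
for $SL_n$ and a non-zero determinant for the symplectic group. These are not
needed here.

\begin{thebibliography}{99}

\bibitem{DG} M.~Demazure, P.~Gabriel,
{\it Groupes alg\'ebriques, Tome I}, Masson, 1970.

\bibitem{Gallagher} P.~X.~Gallagher,
{\it The number of conjugacy classes in a finite group},
Math. Z. {\bf 118} (1970), 175--179.

\bibitem{Hill} G.~Hill,
{\it Regular elements and regular characters of $GL_n(\mathcal O)$},
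J. Algebra {\bf 174} (1995), 610--635.

\bibitem{Isaacs} I.~M.~Isaacs,
{\it Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{KOS} R.~Krakovski, U.~Onn, P.~Singla,
{\it Regular characters of groups of type $A_n$ over discrete valuation
rings}, J. Algebra {\bf 496} (2018), 116--137; arXiv:1604.00712.

\bibitem{Monteiro} N.~Monteiro,
{\it The stable representations of $GL_N$ over finite local principal ideal
rings}, arXiv:2106.11421.

\bibitem{Richardson} R.~W.~Richardson,
{\it Conjugacy classes in Lie algebras and algebraic groups},
Ann. of Math. {\bf 86} (1967), 1--15.

\bibitem{Shechter} S.~Shechter,
{\it Regular characters of classical groups over complete discrete valuation
rings}, J. Pure Appl. Algebra {\bf 223} (2019), 4384--4425; arXiv:1709.01685.

\bibitem{Shintani} T.~Shintani,
{\it On certain square-integrable irreducible unitary representations of some
$\mathfrak p$-adic linear groups},
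J. Math. Soc. Japan {\bf 20} (1968), 522--565.

\bibitem{Stasinski} A.~Stasinski,
{\it Representations of $GL_N$ over finite local principal ideal rings: an
overview}, arXiv:1704.03661.

\bibitem{SS} A.~Stasinski, S.~Stevens,
{\it The regular representations of $GL_N$ over finite local principal ideal
rings}, Bull. London Math. Soc. {\bf 49} (2017), 1066--1084;
arXiv:1611.04796.

\bibitem{Takase2016} K.~Takase,
{\it Regular characters of $GL_n(O)$ and Weil representations over finite
fields}, J. Algebra {\bf 449} (2016), 184--213; arXiv:1510.04377.

\bibitem{Takase2021} K.~Takase,
{\it Regular irreducible representations of classical groups over finite
quotient rings}, Pacific J. Math. {\bf 311} (2021), 221--256;
arXiv:1905.02542. Numbering refers to the arXiv version.

\end{thebibliography}

\end{document}
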